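\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Suppression of blow-up for the Ginzburg--Landau equation]{Suppression of blow-up for the complex Ginzburg--Landau equation: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

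\begin{abstract}
We study the complex Ginzburg--Landau equation with nonlinear gain and no saturation,
$$\partial_t u=(1+i\beta)\Delta u+(1+i\delta)|u|^{p-1}u-\alpha u .$$
Kaplan, Kuznetsov and Steinberg, and then Popp et al., predicted that a strong nonlinear dispersion $\delta$ prevents blow-up. We prove this for all localized initial data and find the sharp threshold. In $\R^N$, with $\alpha=0$ and $|\delta|$ large, the solution is global if $|x|^2|u_0|^{p-1}\le c|\delta|$, and it may blow up if $c$ is replaced by a large constant. Data of any size supported in a given ball either blow up before a time of order $1/|\delta|$ or never do. On an interval this remains true under linear driving, and all global solutions enter a fixed bounded set.

As a consequence, three classical properties of the subcritical heat equation fail, already in dimension one: global solutions obey no a priori bound, the existence time is discontinuous, and type II blow-up occurs (at spatial infinity). The results hold for all $N\ge1$ and $p>1$, with $\beta$ in an explicit interval, which is the whole line for the cubic equation in dimensions one and two.
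\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the complex Ginzburg--Landau equation
\begin{equation}\label{CGL}
\left\{\begin{array}{rcl}
u_t&=&(1+i\beta)\Delta u+(1+i\delta)|u|^{p-1}u-\alpha u\quad\text{in }\Omega,\\[1mm]
u(\cdot,0)&=&u_0,
\end{array}\right.
\end{equation}
where $p>1$ and $\beta,\delta,\alpha\in\R$. The domain $\Omega$ is either $\R^N$, or the slab $\Omega_L=(0,L)\times\R^{N-1}$ with the condition $u=0$ on $\partial\Omega_L$. For $N=1$ the slab is an interval.

For $p=3$, \eqref{CGL} is the amplitude equation of a subcritical oscillatory instability. It arises in plane Poiseuille flow \cite{SS71,HS72} and in the convection of binary fluids \cite{KKS94b}; see the survey \cite{AK02}. The nonlinear term amplifies the solution, and no higher order term saturates the growth. The coefficient $\delta$ is called the nonlinear dispersion.

All our initial data are bounded, continuous, and zero on $\partial\Omega$. Odd reflection reduces the slab to the whole space, and the usual fixed point argument gives a unique solution on a maximal interval $[0,\Tm)$, classical for $t>0$. It depends continuously on $u_0$ in $L^\infty$, and $\Tm$ is lower semicontinuous. If $\Tm<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to\Tm$. Blow-up is of \emph{type I} if $(\Tm-t)\|u(t)\|_{L^\infty}^{p-1}$ stays bounded, and of \emph{type II} otherwise.

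We first recall what happens for real solutions of
\begin{equation}\label{heat}
u_t=\Delta u+|u|^{p-1}u,
\end{equation}
referring to \cite{QS19} for details. Every large multiple of a nontrivial nonnegative datum blows up. In $\R^N$, all positive solutions blow up if $p\le1+\frac2N$. When $(N-2)p<N+2$, the energy gives three further properties:
\begin{itemize}
\item blow-up in $\R^N$ is of type I for all bounded data \cite{GK87,GMS04};
\item in a bounded domain, global solutions are bounded in terms of $\|u_0\|_{L^\infty}$;
\item in a bounded domain, $\Tm$ is a continuous function of $u_0$ with values in $(0,\infty]$ \cite{Qu03}.
\end{itemize}

Equation \eqref{CGL} has such an energy when $\beta=\delta$, and it was used in \cite{CDW13} to prove blow-up. Elsewhere, the rigorous theory consists mostly of constructions. In the subcritical range $\delta^2+\beta\delta(p+1)<p$, stable blow-up was obtained by Zaag \cite{Za98}, Masmoudi and Zaag \cite{MZ08}, and Chen, Hou, Nguyen and Wang \cite{CHNW24}. The critical case was treated in \cite{NZ18,DNZ23}. For self-similar singularities close to the Schr\"odinger limit, see \cite{PS01,DS26}.

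For large $|\delta|$, physicists expect the opposite behavior. Kaplan, Kuznetsov and Steinberg \cite{KKS94a,KKS94b} observed that a gradient of the amplitude creates a gradient of the phase, which in turn damps the amplitude. On the basis of this \emph{phase gradient mechanism} and of simulations, Popp, Stiller, Kuznetsov and Kramer \cite{PSKK98} conjectured that blow-up is suppressed for generic data when $|\delta|$ is large and $\beta$ lies in a range around $0$. Duong, Nouaili and Zaag \cite{DNZ24} showed that there are exceptions: for $N=1$, $\beta=0$ and every $\delta$, they built blow-up solutions with flat profiles. To our knowledge, the suppression itself has never been proved.

We prove it here, and we determine how large a datum must be to escape it. Throughout the paper we assume that
\begin{equation}\label{H}
p\le1+\frac4N,\qquad\text{or}\qquad p>1+\frac4N\ \text{ and }\ |\beta|<\frac{2\sqrt{2N(p-1)-4}}{N(p-1)-4}.
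\end{equation}
The value $\beta=0$ is always allowed. For $p=3$, every $\beta$ is allowed if $N\le2$, and $|\beta|<2\sqrt2$ if $N=3$. In the three statements below, $\delta_0$, $c$ and $C$ are positive constants which depend only on $N$, $p$ and $\beta$.

\begin{theorem}[Sharp threshold in the whole space]\label{T1}
Let $\Omega=\R^N$, $\alpha=0$ and $|\delta|\ge\delta_0$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{small}
|x|^2|u_0(x)|^{p-1}\le c|\delta|
\end{equation}
for all $x$, then $\Tm=\infty$ and $\|u(t)\|_{L^\infty}^{p-1}\le C/t$ for all $t>0$.
\item[(ii)] If \eqref{small} holds only for $|x|\ge L$, then either $\Tm\le CL^2/|\delta|$ or $\Tm=\infty$. In the second case, the bound in \emph{(i)} holds for $t\ge CL^2/|\delta|$.
\item[(iii)] There is $u_0\in C_c^\infty(\R^N)$ such that $|x|^2|u_0(x)|^{p-1}\le C|\delta|$ for all $x$ and $\Tm<\infty$.
\end{itemize}
\end{theorem}

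In a slab we may add a linear driving $\alpha<0$, strong enough to make the zero solution unstable.

\begin{theorem}[Bounded dynamics without saturation]\label{T2}
Let $\Omega=\Omega_L$, $|\delta|\ge\delta_0$ and $|\alpha|L^2\le c|\delta|$.
\begin{itemize}
\item[(i)] For every $u_0$, either $\Tm\le CL^2/|\delta|$ or $\Tm=\infty$. In the second case,
$$\|u(t)\|_{L^\infty}^{p-1}\le\frac{C}{|\delta|}\Big(\frac{L^2}{t^2}+\frac1t+\alpha^2L^2+|\alpha|\Big)\qquad\text{for all }t\ge\frac{CL^2}{|\delta|}.$$
\item[(ii)] If $L^2\|u_0\|_{L^\infty}^{p-1}\le c|\delta|$, then $\Tm=\infty$.
\item[(iii)] If $\alpha=0$, there is $u_0\in C_c^\infty(\Omega_L)$ such that $L^2\|u_0\|_{L^\infty}^{p-1}\le C|\delta|$ and $\Tm<\infty$.
\end{itemize}
\end{theorem}

The gap in the possible values of $\Tm$ rules out all three properties of \eqref{heat} listed above.

\begin{theorem}[Arrest at arbitrary height and type II blow-up]\label{T3}
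Let $\alpha=0$ and $|\delta|\ge\delta_0$.
\begin{itemize}
\item[(i)] There is $\varphi\in C_c^\infty(\Omega)$ such that the solution $u_\lambda$ with datum $\lambda\varphi$ is global and tends to $0$ for $0\le\lambda<1$, while $u_1$ blows up in finite time. In particular $\Tm$ is discontinuous at $\varphi$, and $\sup_{t\ge0}\|u_\lambda(t)\|_{L^\infty}\to\infty$ as $\lambda\uparrow1$.
\item[(ii)] Let $\Omega=\R^N$. For every nondecreasing $\omega:[0,1)\to(0,\infty)$ there is a smooth bounded $u_0$ such that
$$\Tm=1\qquad\text{and}\qquad\limsup_{t\to1}\frac{\|u(t)\|_{L^\infty}}{\omega(t)}=\infty .$$
\end{itemize}
\end{theorem}

\begin{rem}[Comments on the results]
By Theorem \ref{T1}, \emph{every} datum which is $O(|x|^{-2/(p-1)})$ at infinity gives a global solution once $|\delta|$ is large enough. No genericity is needed and $p$ is arbitrary, so that the Fujita phenomenon disappears too. This is the sense in which we prove the conjecture of \cite{PSKK98}. Some localization is necessary, since nonzero constants blow up for all $\delta$. We make no claim about the size of the set of blow-up data above the threshold, for a fixed $\delta$.
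\end{rem}

\begin{rem}
The solution in Theorem \ref{T3}\,(ii) is locally bounded up to time $1$, so its blow-up takes place at spatial infinity. This is excluded for \eqref{heat} by \cite{GMS04} when $(N-2)p<N+2$ and $\omega(t)=(1-t)^{-1/(p-1)}$. We do not know whether the same can happen with compactly supported data.
\end{rem}

\begin{rem}[Difficulty and strategy of the proof]
The parameter $\delta$ does not appear in the equation for $|u|$, and the damping it induces vanishes where $|u|$ is flat. This differs from the suppression of blow-up by a prescribed flow \cite{KX16,IXZ21} or by a convective term \cite{BKZ16}. It also differs from the averaging produced by a large linear dispersion \cite{KTZ18}. Our proof has three ingredients.
\begin{itemize}
\item A functional of four points shows that the dissipation controls the spatial variance of $|u|$ (Lemma \ref{variance}). The use of a cross term and of a two-point momentum is inspired by hypocoercivity \cite{Vi09} and by interaction Morawetz estimates \cite{CKSTT04}.
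\item This allows us to carry the smallness of $|u|$ from one ball to another, with errors that are summable over dyadic scales.
\item A moving barrier of Keller--Osserman type then shows that a small ball where $|u|$ is small expands at a definite speed, whatever the size of the solution around it (Proposition \ref{spread}).
\end{itemize}
Condition \eqref{H} is the usual one for a subcritical $L^q$ estimate, as in \cite{DGL94}. The blow-up solutions come from a finite dimensional topological argument in the spirit of \cite{BK94,MZ97,DNZ24}, in which we control only a neighborhood of the singular point and keep track of the dependence on $\delta$.
\end{rem}

\noindent\textbf{Structure of the paper.} Section \ref{S2} explains the threshold formally and states the main local estimate. Section \ref{S3} contains two elementary lemmas. In Section \ref{S4} we prove the theorems, assuming three technical propositions. These are proved in Sections \ref{S5} and \ref{S6}.

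\section{Formulation of the problem}\label{S2}

We write $m=p-1$ and $a=1+i\beta$. Conjugation changes $(\beta,\delta)$ into $(-\beta,-\delta)$, so we assume $\delta>0$. By \eqref{H} we may fix $q$ such that
\begin{equation}\label{q}
q\ge2,\qquad q>\frac{Nm}2,\qquad\beta^2(q-2)^2<4(q-1).
\end{equation}
Unless stated otherwise, constants depend only on $N$, $p$ and $\beta$.

We start with a formal argument. For $\beta=\alpha=0$ and $u=re^{i\phi}$, the equation reads
$$r_t=\Delta r-r|\nabla\phi|^2+r^p,\qquad\phi_t=\Delta\phi+2\frac{\nabla r}{r}\cdot\nabla\phi+\delta r^m .$$
Consider a plateau of width $L$ on which $r^m=M$. It needs a time of order $1/M$ to blow up. Its phase turns with frequency $\delta M$, and the corresponding diffusion length is $(\delta M)^{-1/2}$. The term $-r|\nabla\phi|^2$ acts at the edge of the plateau, which should therefore recede at a speed of order $\sqrt{\delta M}$. The plateau survives only if $L\gtrsim\sqrt{\delta M}/M$, that is, if $ML^2\gtrsim\delta$.

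The following proposition makes this rigorous. From now on, $u$ is extended by zero outside $\Omega$.

\begin{prop}[Spreading of small amplitudes]\label{spread}
There are $K\ge1$ and $c_0,\eta\in(0,1)$ with the following property. Let $\delta\ge K$, $M>0$, $\delta M\ge K|\alpha|$ and $x_0\in\R^N$. If
$$|u_0|^m\le\eta M\quad\text{on }B\big(x_0,K/\sqrt{\delta M}\big),$$
then
$$|u(x,t)|^m\le M\quad\text{for }\ |x-x_0|\le c_0\sqrt{\delta M}\,t,\quad0\le t<\min\Big(\Tm,\frac{c_0}{M+|\alpha|}\Big).$$
\end{prop}

We stress that no bound on $u_0$ outside the small ball enters this statement.

We call \emph{rescaled solution} any function
\begin{equation}\label{resc}
v(x,t)=(\delta\ell^2)^{1/m}u(x_0+\ell x,t_0+\ell^2t),\qquad\ell>0.
\end{equation}
In the rescaled domain, it satisfies
\begin{equation}\label{eqv}
v_t=a\Delta v+i|v|^mv+Vv,\qquad V=\delta^{-1}|v|^m-\alpha\ell^2\in\R .
\end{equation}
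This class is invariant under translations and under $v\mapsto\lambda^{2/m}v(\lambda x,\lambda^2t)$, which multiplies $V$ by $\lambda^2$. The rotation term now has coefficient $1$, and the gain is a small real potential.

The boundary of the slab causes no trouble, for two reasons. First, we only multiply \eqref{eqv} by locally Lipschitz functions which vanish where $v=0$, so that integration by parts gives no boundary term. Second, we use pointwise linear estimates only on balls centered in the domain, and we apply them to the odd periodic extension of $v$. On such a ball, this extension has the same supremum as $v$, because the folding of $\R^N$ onto the closed slab is $1$-Lipschitz and fixes the center.

We set $B_R=B(0,R)$, $Q_r=B_r\times(-r^2,0]$, $H=4^{2/m}$, and
$$\cD=|v|^{q-2}|\nabla v|^2,\qquad\cM(B,t)=\fint_B|v(x,t)|^q\,dx,\qquad A(r)=\Big(\fint_{Q_r}|v|^q\Big)^{1/q},$$
where $\fint$ denotes the mean value.

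\section{Elementary local estimates}\label{S3}

\begin{lemma}[$L^q$ estimates]\label{energy}
Let $v$ be a rescaled solution.
\begin{itemize}
\item[(i)] If $|v|\le H$ and $|V|\le\eps$ on $B_{2R}\times[0,\tau]$, then
$$\cM(B_R,\tau)\le\cM(B_R,0)+C\Big(\frac{\sqrt\tau}R+\eps\tau\Big),\qquad\fint_{B_R\times[0,\tau]}\cD\le C\Big(\frac1\tau+\frac1{R^2}+\eps\Big).$$
\item[(ii)] If $r^2|V|\le1$ on $Q_r$, then
$$\sup_{-r^2/4\le t\le0}\cM(B_{r/2},t)+r^2\fint_{Q_{r/2}}\cD+\Big(\fint_{Q_{r/2}}|v|^{q(1+\frac2N)}\Big)^{\frac N{N+2}}\le CA(r)^q .$$
\end{itemize}
\end{lemma}

\begin{proof}
Where $v\neq0$, write $\bar v\nabla v/|v|=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in\R^N$. By \eqref{q},
$$\Re\big(a\nabla(|v|^{q-2}\bar v)\cdot\nabla v\big)=|v|^{q-2}\big((q-1)|\xi_1|^2+|\xi_2|^2-\beta(q-2)\xi_1\cdot\xi_2\big)\ge c\,\cD .$$
Let $\zeta(x)$ be a Lipschitz cut-off. We multiply \eqref{eqv} by $q\zeta^2|v|^{q-2}\bar v$, take the real part and use Young's inequality, to get
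\begin{equation}\label{Lq}
\frac d{dt}\int\zeta^2|v|^q+c\int\zeta^2\cD\le C\int|\nabla\zeta|^2|v|^q+q\int\zeta^2V|v|^q .
\end{equation}

For the first bound in (i) we may assume $\theta=\sqrt\tau/R\le1$. Take $\zeta=1$ on $B_R$, supported in $B_{(1+\theta)R}$, with $|\nabla\zeta|\le1/(\theta R)$. After division by $|B_R|$, the total error is at most $C(\theta+\tau/(\theta R^2)+\eps\tau)$, as required. The second bound follows by taking $\theta=1$.

In (ii), the first two terms are bounded by \eqref{Lq} and a cut-off in time. The third is then bounded by the parabolic Sobolev inequality for $|v|^{q/2}$.
\end{proof}

\begin{lemma}[A local linear estimate]\label{linear}
Let $\tau\le R^2$. Let $f$ be continuous on $\overline{B_R}\times[0,\tau]$ and of class $C^{2,1}$ for $t>0$, with $|f|\le F$ and $|f_t-a\Delta f|\le\Lambda|f|+\mu$. Then
$$|f(0,\tau)|\le Ce^{C\Lambda\tau}\Big(\sup_{B_R}|f(\cdot,0)|+\mu\tau+Fe^{-cR^2/\tau}\Big).$$
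\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cut-off supported in $B_R$ and equal to $1$ on $B_{R/2}$, and let $g=\zeta f$. Then
$$g_t-a\Delta g=\zeta(f_t-a\Delta f)+af\Delta\zeta-2a\operatorname{div}(f\nabla\zeta).$$
The kernel $k_t$ of $e^{ta\Delta}$ satisfies $|k_t|+\sqrt t\,|\nabla k_t|\le CG_t$, where $G_t$ is the heat kernel at time $2(1+\beta^2)t$. Duhamel's formula gives $|g(t)|\le h(t)+C\Lambda\int_0^tG_{t-t'}*|g(t')|\,dt'$, with
$$h(t)=C\Big(\sup_{B_R}|f(\cdot,0)|+\mu\tau\Big)+CF\int_0^t\Big(\frac1{R^2}+\frac1{R\sqrt{t-t'}}\Big)G_{t-t'}*\mathbf 1_{\{|x|\ge R/2\}}\,dt'.$$
Since $G_t$ is a positive semigroup, iteration yields $|g(\tau)|\le h(\tau)+C\Lambda\int_0^\tau e^{C\Lambda(\tau-t)}G_{\tau-t}*h(t)\,dt$. We evaluate this at $x=0$ and use $\int_{|x|\ge R/2}G_t\le Ce^{-cR^2/\tau}$ for $t\le\tau$.
\end{proof}

\section{Proof of the theorems assuming some technical results}\label{S4}

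We proceed as follows.
\begin{itemize}
\item We state the three technical results.
\item We define an expanding set which carries a barrier, and show that the solution never touches the barrier. This proves Proposition \ref{spread}.
\item We deduce the global existence statements.
\item We construct blow-up solutions of the optimal size.
\item We combine the last two steps to obtain Theorem \ref{T3}.
\end{itemize}

\subsection{The technical results}

In the first two statements, $v$ is a rescaled solution such that
\begin{equation}\label{hyp}
|v|\le H\quad\text{and}\quad|V|\le\eps\qquad\text{on }B(x,8R)\times[t,t+\tau],
\end{equation}
and we put
$$E(R,\tau)=\frac R\tau+\frac\tau{R^2}+\eps\tau .$$
This quantity is small when $R\ll\tau\ll\min(R^2,1/\eps)$. Such a time $\tau$ is too short for diffusion or gain to change the mean of $|v|^q$ over a ball of radius $R$. It is long enough for the rotation to act.

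\begin{prop}[Transfer of smallness]\label{transfer}
There is $\sigma\in(0,\frac12)$ such that the following holds for every $\Lambda\ge1$. Assume \eqref{hyp}, and let $B',B''\subset B(x,R)$ be balls of radii at least $R/\Lambda$. Then
$$\cM(B'',t+\tau)\le\cM(B',t)+C_\Lambda E(R,\tau)^\sigma .$$
\end{prop}

\begin{prop}[From mean values to point values]\label{point}
There is $\kappa\in(0,1)$ such that, if \eqref{hyp} holds with $E(R,\tau)\le\kappa$ and $\cM(B(x,R),t)\le\kappa$, then $|v(x,t+\tau)|\le\frac12$.
\end{prop}

The third statement concerns the $\R$-linear operator
$$\cL f=a\Delta f-\tfrac12y\cdot\nabla f+(1+i\delta)\Re f$$
and its semigroup $\cS(s)$. Let $\mathcal P$ be the real vector space of complex polynomials of degree at most $2$, with a fixed norm $|\cdot|$. It is invariant under $\cL$. On the terms of degree $j$, modulo lower degrees, $\cL$ acts as $z\mapsto(1+i\delta)\Re z-\frac j2z$, with eigenvalues $1-\frac j2$ and $-\frac j2$. Let $\mathcal P_+\subset\mathcal P$ be the sum of the generalized eigenspaces for the eigenvalues $1$, $\frac12$ and $0$. For $\varrho\in C_c(\R^N)$ we write $\|\varrho\|=\|\varrho\|_{L^1}+\|\varrho\|_{L^\infty}$.

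\begin{prop}[Spectral gap]\label{gap}
For $\delta\ge1$ there is an $\R$-linear map $\Pi:C_c(\R^N)\to\mathcal P_+$ such that, for all $s\ge0$ and $y\in\R^N$,
$$|e^{-s\cL}\Pi\varrho|\le e^{C\delta}e^{s/10}\|\varrho\|,\qquad\big|\big(\cS(s)\varrho-e^{s\cL}\Pi\varrho\big)(y)\big|\le e^{C\delta}e^{-s/3}(1+|y|)^3\|\varrho\| .$$
\end{prop}

\subsection{Definition of an expanding set}

We begin the proof of Proposition \ref{spread}. Let $n$ be large and $\eta$ small, to be fixed below, and put $K=20n^4$ and $c_0=1/(4n)$. Fix a time $t_*>0$ in the range allowed by the proposition. Define $v$ by \eqref{resc} with $t_0=0$ and $\ell^2=4/(\delta M)$, and let
$$T=\frac{t_*}{\ell^2},\qquad\eps=\frac{16}\delta+\frac{4|\alpha|}{\delta M}.$$
The assumptions give
\begin{equation}\label{norm}
\eps\le n^{-4},\qquad\eps T\le n^{-1},\qquad|v(\cdot,0)|^m\le4\eta\ \text{ on }B_{n^2}.
\end{equation}
Moreover $|V|\le\eps$ wherever $|v|\le H$. This last property is shared by every further rescaling of $v$ with a factor $\lambda\le1$.

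\begin{definition}[Expanding set]
We set
$$X(t)=(t+n^3)^{2/3}+\frac{t^2}{nT},\qquad\mathcal U=\{(x,t):0\le t\le T,\ |x|\le X(t)\},$$
and on $\mathcal U$ we define
$$Z(x,t)=\Big(1-\frac{|x|}{X(t)}\Big)^{2/m}|v(x,t)| .$$
\end{definition}

By \eqref{norm}, we have on $[0,T]$
\begin{equation}\label{X}
X\ge X(0)=n^2,\qquad0\le X'\le\frac3n,\qquad\eps X\le\frac3{n^2},\qquad X(T)\ge\frac Tn .
\end{equation}
It suffices to prove that $Z<1$ on $\mathcal U$. Indeed, this gives $|v(x,T)|^m\le4$ for $|x|\le T/(2n)$, which is the conclusion of Proposition \ref{spread} at time $t_*$.

The function $Z$ is continuous on the compact set $\mathcal U$. It vanishes on the lateral boundary, and $Z<1$ at $t=0$. We argue by contradiction and let $\bar t\in(0,T]$ be the first time at which $Z$ takes the value $1$, say at the point $\bar x$. We first show that the center has stayed small.

\begin{lemma}\label{center}
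Let $C_*=1296$. For $0\le t\le\bar t$,
$$\cM\big(B_{X(t)/C_*},t\big)\le C\big(\eta^{q/m}+n^{-\sigma}\big).$$
\end{lemma}

\begin{proof}
For $t\le\bar t$ and $|x|\le X(t)/2$, we have $|v|\le2^{2/m}\le H$. Let $\tau_j=2^jn^3$ and $t_j=\tau_j-n^3$, so that $t_{j+1}-t_j=\tau_j$. Put $X_j=X(t_j)$ and $B^j=B_{X_j/144}$.

We have $X(t)\le9X_j$ for $t\in[t_j,t_{j+1}]\cap[0,T]$. For $j\ge1$ this follows from $t_{j+1}\le3t_j$. For $j=0$ it follows from $t^2/(nT)\le t/n\le n^2$.

Suppose $t_{j+1}\le\bar t$. We apply Proposition \ref{transfer} on $[t_j,t_{j+1}]$ with $R=X_{j+1}/144$, $B'=B^j$ and $B''=B^{j+1}$. This is allowed since $8R\le X_j/2$. Using $\tau_j^{2/3}\le X_j\le\tau_j^{2/3}+\tau_j^2/(nT)$ and $\eps\le1/(nT)$, we find
$$\cM(B^{j+1},t_{j+1})\le\cM(B^j,t_j)+C\Big(\tau_j^{-1/3}+\frac{\tau_j}{nT}\Big)^\sigma .$$
The $\tau_j$ involved form a geometric sequence between $n^3$ and $T$, so these errors add up to at most $Cn^{-\sigma}$. Also $\cM(B^0,0)\le(4\eta)^{q/m}$.

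Finally, let $t\in[t_j,t_{j+1}]\cap[0,\bar t]$. Lemma \ref{energy}\,(i) gives
$$\cM(B^j,t)\le\cM(B^j,t_j)+C\big(\tau_j^{-1/6}+\eps T\big)\le\cM(B^j,t_j)+Cn^{-1/2}.$$
The ball $B_{X(t)/C_*}$ lies in $B^j$, and its radius is at least one ninth of that of $B^j$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{spread}}

Let $\bar X=X(\bar t)$, $d=\bar X-|\bar x|>0$ and $\lambda=d/\bar X\le1$. We rescale at the contact point:
$$w(y,s)=\lambda^{2/m}v(\bar x+\lambda y,\bar t+\lambda^2s),\qquad-S\le s\le0,\qquad S=\bar t/\lambda^2 .$$
Then $|w(0,0)|=1$. We shall show that $|w(0,0)|\le\frac12$. In this subsection $\cM$ refers to $w$.

Define the depth of a point by $D(y)=(\bar X-|\bar x+\lambda y|)/d$. It is Lipschitz with constant $1/\bar X$, and $D(0)=1$. Let $I=[-\min(S,\sqrt n\,\bar X),0]$. For $s\in I$ and $t=\bar t+\lambda^2s$, \eqref{X} gives
\begin{equation}\label{move}
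\bar X-X(t)\le\frac3n\lambda^2\sqrt n\,\bar X=\frac{3\lambda d}{\sqrt n}\le\frac d4 .
\end{equation}
If $D(y)\ge\frac12$, it follows that $X(t)-|\bar x+\lambda y|\ge dD(y)/2$. Since $Z\le1$ up to time $\bar t$, we obtain
\begin{equation}\label{depth}
|w(y,s)|\le\big(2/D(y)\big)^{2/m}\le H\qquad\text{if }D(y)\ge\tfrac12\text{ and }s\in I .
\end{equation}
In particular, $|w|\le H$ on $B(y,\bar X/2)\times I$ whenever $D(y)\ge1$.

\medskip
\noindent\emph{- Case 1: $S\ge\sqrt n\,\bar X$.} Fix $\Lambda\ge2$ such that $(2/(\Lambda-1))^{2q/m}\le\kappa/2$. Consider the segment from $0$ to $-\bar x/\lambda$, the point which corresponds to $x=0$. Along it, $D$ increases with slope $1/\bar X$ from $1$ to $1/\lambda$. Let $y_1$ be the point of the segment where $D=\min(\Lambda,1/\lambda)$, so that $|y_1|\le\Lambda\bar X$. Let $r=\bar X/(2C_*)$. We claim that
\begin{equation}\label{start}
\cM\big(B(y_1,r),-\sqrt n\,\bar X\big)\le\kappa/2 .
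\end{equation}
If $D(y_1)=\Lambda$, this follows from \eqref{depth}. Otherwise $\lambda>1/\Lambda$ and $y_1=-\bar x/\lambda$. By \eqref{move}, the ball of Lemma \ref{center} corresponds to a ball centered at $y_1$ with radius between $r$ and $2\Lambda r$. The left-hand side of \eqref{start} is thus at most $C\Lambda^N(\eta^{q/m}+n^{-\sigma})$, which proves the claim for $n$ large and $\eta$ small.

Let $R=\bar X/32$, $k=\lceil64\Lambda\rceil+1$ and $\tau=\sqrt n\,\bar X/(k+1)$. By \eqref{X},
$$E(R,\tau)\le C\Big(\frac1{\sqrt n}+\frac{\sqrt n}{\bar X}+\eps\sqrt n\,\bar X\Big)\le Cn^{-1/2}.$$
Choose equally spaced points $y_1,\dots,y_k=0$ on the segment. Consecutive ones are at most $R/2$ apart. We apply Proposition \ref{transfer} on $k$ consecutive time intervals of length $\tau$. For $j<k$ we pass from $B(y_j,r)$ to $B(y_{j+1},r)$, and in the last step from $B_r$ to $B_R$. Each time, \eqref{hyp} holds by \eqref{depth}. For $n$ large we get
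$$\cM(B_R,-\tau)\le\kappa/2+Cn^{-\sigma/2}\le\kappa,\qquad E(R,\tau)\le\kappa .$$
Proposition \ref{point} gives $|w(0,0)|\le\frac12$.

\medskip
\noindent\emph{- Case 2: $S<\sqrt n\,\bar X$.} Now $I=[-S,0]$, and \eqref{move} holds at $t=0$. The set $\{D\ge\frac12\}$ therefore corresponds to a subset of $B_{n^2}$. By \eqref{norm} and \eqref{depth},
$$|w(\cdot,-S)|\le(4\eta)^{1/m}\ \text{ on }B_{\bar X/2},\qquad|w|\le H\ \text{ on }B_{\bar X/2}\times[-S,0].$$
Let $S_*=(4/\kappa)^3$. If $S\ge S_*$, take $R=S^{2/3}$. Since $\bar X\ge n^2$, we have $R\le n^{-1/3}\bar X\le\bar X/16$ for $n$ large. Moreover
$$E(R,S)=2S^{-1/3}+\eps S\le\kappa/2+3n^{-3/2}\le\kappa .$$
For $\eta$ small, Proposition \ref{point} gives $|w(0,0)|\le\frac12$.

If $S<S_*$, we use $|w_s-a\Delta w|\le17|w|$ and Lemma \ref{linear} on $B_{\bar X/2}$. For $n$ large and $\eta$ small,
$$|w(0,0)|\le Ce^{CS_*}\big(\eta^{1/m}+e^{-cn^4/S_*}\big)\le\tfrac12 .$$

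In all cases we have reached a contradiction, with conditions on $n$ and $\eta$ that involve only $N$, $p$ and $\beta$. Proposition \ref{spread} is proved.\qed

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T1}\,(i) and (ii)]
We treat (i) as the case $L=0$. Let $0<t<\Tm$ and $M=c_0/(2t)$. Put $r=c_0\sqrt{\delta M}\,t=c_1\sqrt{\delta t}$, where $c_1=(c_0^3/2)^{1/2}$. If $\delta_0$ is large, then $K/\sqrt{\delta M}\le r/2$.

Assume $t\ge4L^2/(c_1^2\delta)$, so that $r/2\ge L$. Given $x$, choose $x_0$ with $|x-x_0|\le r$ and $|x_0|\ge r$. The ball $B(x_0,K/\sqrt{\delta M})$ lies outside $B_{r/2}$. On this ball, \eqref{small} gives
$$|u_0|^m\le\frac{4c\delta}{r^2}=\frac{4c}{c_1^2t}\le\eta M,$$
provided that $c$ is small. By Proposition \ref{spread}, $|u(x,t)|^m\le c_0/(2t)$. If $\Tm>4L^2/(c_1^2\delta)$, this bound excludes blow-up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(i) and (ii)]
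We fix in this order $C_1$ large, $C_2$ large, $\delta_0$ large and $c$ small. Let $C_2L^2/\delta\le t<\Tm$, and set
$$\tau=\min\Big(t,\frac{c_0}{4|\alpha|}\Big),\qquad M=\frac{C_1}\delta\Big(\frac{L^2}{\tau^2}+\frac1\tau\Big).$$
Since $|\alpha|L^2\le c\delta$, we have $\tau\ge C_2L^2/\delta$. Hence $M\tau\le C_1(1/C_2+1/\delta)\le c_0/2$, and $(M+|\alpha|)\tau<c_0$. From $\delta M\ge C_1/\tau$ and $\sqrt{\delta M}\,\tau\ge\sqrt{C_1}L$, we get
$$\delta M\ge K|\alpha|,\qquad c_0\sqrt{\delta M}\,\tau\ge L+K/\sqrt{\delta M}.$$
Every $x\in\Omega_L$ is within distance $L+K/\sqrt{\delta M}$ of the center of a ball of radius $K/\sqrt{\delta M}$ which does not meet $\Omega_L$. On this ball $u=0$. Proposition \ref{spread}, applied from time $t-\tau$, gives $|u(x,t)|^m\le M$. This proves (i).

For (ii), apply Proposition \ref{spread} at every $x_0$ with $M=c\delta/(\eta L^2)\ge|\alpha|$. It gives $\Tm\ge c_0/(2M)$, which exceeds $C_2L^2/\delta$ if $c$ is small. We conclude by (i).
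\end{proof}

\subsection{Blow-up at the threshold}

Items (iii) of Theorems \ref{T1} and \ref{T2} follow from the next result. For the slab, one also uses a translation and the scaling of the equation, which preserves $L^2\|u_0\|_{L^\infty}^m$.

\begin{prop}\label{blow}
There is $C_3$ such that the following holds for $\alpha=0$ and $\delta\ge\delta_0$. If a translate of $\Omega$ contains $B_{C_3\sqrt\delta}$, then on this translate there is $u_0\in C_c^\infty(B_{C_3\sqrt\delta})$ with $\|u_0\|_{L^\infty}\le2m^{-1/m}$ and $\Tm\le1$.
\end{prop}

\begin{proof}
Let $U(t)=(m(1-t))^{-(1+i\delta)/m}$ be the homogeneous solution, and write
$$u=U(1+f),\qquad y=\frac x{\sqrt{1-t}},\qquad s=-\log(1-t).$$
Then $f_s=\cL f+\mathcal N(f)$, where
$$\mathcal N(f)=(1+i\delta)\Big(\frac{(|1+f|^m-1)(1+f)}m-\Re f\Big).$$
We have $|\mathcal N(f)|\le C\delta|f|^2$ when $f$ stays in a fixed bounded set.

\medskip
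\noindent\emph{- Step 1: parameters and initial data.} Fix $s_*\in(0,1)$ with $s_*<c_0\eta m2^{-m}$, and then $\vartheta\in(0,\frac12)$ with $(1-2\vartheta)e^{s_*/2}\ge(1+\vartheta)^2$. Let $c_2=c\vartheta^2$, where $c$ is the constant of Lemma \ref{linear}. For a large constant $K_1$, set
$$s_j=js_*,\qquad t_j=1-e^{-s_j},\qquad b_j=e^{-K_1\delta-s_j/4},\qquad Y_j^2=\frac2{c_2}\log\frac1{b_j}.$$
The constants $C$ below do not depend on $K_1$. For $K_1$ large, we have $\vartheta Y_j\ge1$ and $Y_{j+1}\le(1+\vartheta)Y_j$. Also, for any given $C$, the quantity $e^{C\delta}b_jY_j^{N+6}$ is as small as we wish, uniformly in $j$ and $\delta\ge1$.

Let $\zeta_j(y)=\zeta(y/Y_j)$, where $0\le\zeta\le1$ is smooth, equal to $1$ on $B_1$ and supported in $B_{1+\vartheta}$. With $C_4$ to be fixed in Step 2, we consider the data
$$u_0=U(0)\,\zeta_0\,(1+\Theta),\qquad\Theta\in\mathcal K=\{\Theta\in\mathcal P_+:|\Theta|\le e^{C_4\delta}b_0\}.$$
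They have the required size and support, with $C_3=2Y_0/\sqrt\delta$. Assume, for a contradiction, that $\Tm>1$ for all of them.

\medskip
\noindent\emph{- Step 2: a finite dimensional fixed point.} For $j\ge0$, define inductively
$$g_j(s)=e^{s\cL}\Theta+\sum_{i=1}^j\cS(s-s_i)\varrho_i\quad(s_j\le s\le s_{j+1}),\qquad\varrho_{j+1}=\zeta_{j+1}\big(f(s_{j+1})-g_j(s_{j+1})\big).$$
By construction, $f(s_j)=g_j(s_j)$ on $B_{Y_j}$. Each $\varrho_j$ depends continuously on $\Theta$, and so does its truncation $\hat\varrho_j=b_j\varrho_j/\max(b_j,\|\varrho_j\|)$. By Proposition \ref{gap}, the map
$$\Theta\longmapsto-\sum_{i\ge1}e^{-s_i\cL}\Pi\hat\varrho_i$$
is continuous, and it sends $\mathcal K$ into itself for a suitable $C_4$ independent of $K_1$. We fix $\Theta$ to be a fixed point given by Brouwer's theorem.

\medskip
\noindent\emph{- Step 3: the truncation is never active.} Let $j\ge0$, and assume $\|\varrho_i\|\le b_i$ for $1\le i\le j$. The fixed point equation gives
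$$g_j(s)=\sum_{i=1}^j\big(\cS(s-s_i)\varrho_i-e^{(s-s_i)\cL}\Pi\varrho_i\big)-\sum_{i>j}e^{-(s_i-s)\cL}\Pi\hat\varrho_i .$$
Since $\frac1{10}<\frac14<\frac13$, Proposition \ref{gap} yields
\begin{equation}\label{gj}
|g_j(y,s)|\le e^{C\delta}b_jY_j^3\le\tfrac12\qquad\text{for }|y|\le2Y_j,\ s_j\le s\le s_{j+1}.
\end{equation}
In particular $|f(s_j)|\le\frac12$ on $B_{Y_j}$.

Write $\ell_j=\sqrt{1-t_j}$. We apply Proposition \ref{spread} from time $t_j$, with $M=2^m/(\eta m\ell_j^2)$, at every center $|x_0|\le(Y_j-1)\ell_j$. This is possible because $K/\sqrt{\delta M}\le\ell_j$ for $\delta$ large. As $t_{j+1}-t_j\le s_*\ell_j^2<c_0/M$, we get
$$|f|\le C\qquad\text{for }|x|\le(Y_j-1)\ell_j,\ t_j\le t\le t_{j+1}.$$
On this cylinder, the function $h=f-g_j$, expressed in the variables $(x,t)$, is bounded by $C$ and vanishes at $t=t_j$. It satisfies
$$|h_t-a\Delta h|\le C\delta\ell_j^{-2}\big(|h|+|g_j|^2\big).$$
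We use Lemma \ref{linear} on balls of radius $\vartheta Y_j\ell_j$, together with \eqref{gj} and $e^{-c_2Y_j^2}=b_j^2$. It follows that $|h(x,t_{j+1})|\le e^{C\delta}b_j^2Y_j^6$ for $|x|\le(1-2\vartheta)Y_j\ell_j$. In the variable $y$, this region contains the support of $\zeta_{j+1}$, by the choice of $\vartheta$. Hence
$$\|\varrho_{j+1}\|\le e^{C\delta}b_j^2Y_j^{N+6}\le b_{j+1}.$$

By induction, \eqref{gj} holds for all $j$. Therefore $|u(0,t_j)|\ge|U(t_j)|/2\to\infty$, which contradicts $\Tm>1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\noindent\emph{- Proof of item (i).} Let $\varphi_0\in C_c^\infty(\Omega)$ be a datum which blows up. By Theorem \ref{T1}\,(ii) or Theorem \ref{T2}\,(i), there is $T_0<\infty$ such that, for every $\lambda\in[0,1]$, the solution with datum $\lambda\varphi_0$ is global if and only if $\Tm(\lambda\varphi_0)>T_0$. In that case it tends to $0$. Since $\Tm$ is lower semicontinuous, the set of such $\lambda$ is open in $[0,1]$. It contains $0$ but not $1$. Let $\lambda_*>0$ be the smallest point of its complement, and take $\varphi=\lambda_*\varphi_0$. The last assertion follows from continuous dependence before time $\Tm(\varphi)$.

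\medskip
\noindent\emph{- Proof of item (ii).} By scaling, we may assume $\Tm(\varphi)=1$. For $j\ge1$ let $\theta_j=1-2^{-j}$. Choose $\lambda_j<1$ so close to $1$ that $\|u_{\lambda_j}(t)-u_1(t)\|_{L^\infty}\le1$ on $[0,\theta_j]$, and that $\|u_{\lambda_j}(t)\|_{L^\infty}$ exceeds $j\omega(\theta_j)+j$ at some time $t<1$. The functions
$$U_j(x,t)=\theta_j^{-1/m}u_{\lambda_j}\big(x/\sqrt{\theta_j},\,t/\theta_j\big)$$
are global solutions, continuous in time with values in $C_0(\R^N)$. They satisfy
\begin{equation}\label{Uj}
\sup_j\|U_j\|_{L^\infty(\R^N\times[0,t])}<\infty\ \text{ for each }t<1,\qquad\|U_j(t_j)\|_{L^\infty}\ge j\omega(t_j)+j\ \text{ for some }t_j<\theta_j .
\end{equation}
Necessarily $t_j\to1$.

We now place the $U_j$ far apart. Starting from $w_0=0$, we construct translates $\tilde U_j=U_j(\cdot-x_j,\cdot)$ and solutions $w_j\in C([0,1];C_0(\R^N))$ with $w_j(0)=w_{j-1}(0)+\tilde U_j(0)$. Let $z_j$ denote a maximum point of $|\tilde U_j(\cdot,t_j)|$, and let $R_j=j+\sum_{i<j}|z_i|$. We require that, for $0\le t\le1$,
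\begin{itemize}
\item[(a)] $|w_j-w_{j-1}-\tilde U_j|\le2^{-j}$ and $\min(|w_{j-1}|,|\tilde U_j|)\le2^{-j}$ on $\R^N$;
\item[(b)] $|\tilde U_j|\le2^{-j}$ and $\tilde U_j(0)=0$ on $B_{R_j}$.
\end{itemize}
This holds if $|x_j|$ is large. Indeed, $\min(|w_{j-1}|,|\tilde U_j|)$ tends to $0$ uniformly as $|x_j|\to\infty$. The sum $w_{j-1}+\tilde U_j$ solves \eqref{CGL} up to an error bounded by a multiple of this minimum, and Gronwall's lemma applies.

By (a), $\|w_j(t)\|_{L^\infty}\le\sup_i\|U_i(t)\|_{L^\infty}+2$. By (a) and (b), $w_j$ converges locally uniformly on $\R^N\times[0,1]$ to some $u$, and $u(0)$ is smooth. By \eqref{Uj} and dominated convergence in Duhamel's formula, $u$ is a bounded solution on $[0,t]$ for each $t<1$. Finally, (a) and (b) give $|u(z_j,t_j)|\ge\|U_j(t_j)\|_{L^\infty}-2\ge j\omega(t_j)$ for $j\ge2$.\qed

\section{A priori estimates}\label{S5}

This section contains the proofs of Propositions \ref{transfer} and \ref{point}.

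\subsection{The variance of the amplitude}

For $z\in\C$, let
$$\psi(z)=|z|^qe^{-|z|^2}z,\qquad P(z)=m\int_0^{|z|}r^{2q+m+1}e^{-2r^2}\,dr .$$
The function $P$ is bounded and strictly increasing in $|z|$. It is chosen so that $dP=|\psi|^2\,d(|z|^m)$. The next lemma is the only place where the rotation term of \eqref{eqv} is used. It requires no bound on $v$.

\begin{lemma}\label{variance}
Let $R\ge1$, and let $v$ be a rescaled solution with $|V|\le\eps$ on $B_{4R}\times[0,\tau]$. Then
$$\fint_0^\tau\fint_{B_R}\fint_{B_R}\big(P(v(x,t))-P(v(y,t))\big)^2dx\,dy\,dt\le C\Big(\frac R\tau+\frac1R+\eps R+R\fint_{B_{4R}\times[0,\tau]}\cD\Big).$$
\end{lemma}

\begin{proof}
We identify $\C$ with $\R^2$. Each of the functions $g=\psi$, $|z|^m\psi$, $P$ is of class $C^2$, has $Dg(0)=0$, and satisfies
\begin{equation}\label{symb}
|g|+|z||Dg|\le C,\qquad|Dg|\le C|z|^{q/2-1},\qquad|D^2g|\le C|z|^{q-2}.
\end{equation}

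\noindent\emph{- Step 1: an algebraic identity.} Define $W$ by
\begin{equation}\label{W}
(|z'|^m-|z|^m)\Re\big(\overline{\psi(z)}\psi(z')\big)=P(z')-P(z)+W(z,z').
\end{equation}
By the choice of $P$, both $W$ and $D_{z'}W$ vanish at $z'=z$. By \eqref{symb}, $|D^2_{z'}W|\le C|z'|^{q-2}$. Taylor's formula gives
$$|W(z,z')|\le C(|z|+|z'|)^{q-2}|z-z'|^2\le C|\Gamma(z)-\Gamma(z')|^2,\qquad\Gamma(z)=|z|^{q/2-1}z .$$
Since $|\nabla\Gamma(v)|^2\le C\cD$, we deduce that
\begin{equation}\label{W2}
|W(v(x),v(x+h))|\le C\int_0^1\cD(x+\theta h)\,d\theta\qquad\text{for }|h|\le1 .
\end{equation}

\noindent\emph{- Step 2: the functional.} Let
$$\Phi(z_1,z_2,z_3,z_4)=\big(P(z_1)-P(z_2)\big)\Im\big(\overline{\psi(z_3)}\psi(z_4)\big),$$
and let $D_j$ denote the differential in $z_j$. By \eqref{symb},
\begin{equation}\label{Phi}
|\Phi|+|z_j||D_j\Phi|\le C,\qquad|D_j\Phi|\le C|z_j|^{q/2-1},\qquad|D_iD_j\Phi|\le C|z_i|^{q/2-1}|z_j|^{q/2-1}.
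\end{equation}
We have $D\psi(z)[iz]=i\psi(z)$ and $DP(z)[iz]=0$. Together with \eqref{W}, this gives
\begin{equation}\label{rot}
\sum_{j=1}^4D_j\Phi\big[i|z_j|^mz_j\big]=\big(P(z_1)-P(z_2)\big)\big(P(z_4)-P(z_3)+W(z_3,z_4)\big).
\end{equation}

Fix $\xi\in B_{2R}$, and let $k=\lceil2R\rceil\le3R$ and $h=\xi/k$. For $0\le l<k$, set
$$v_1=v(\cdot+\xi),\qquad v_2=v,\qquad v_3=v(\cdot+lh),\qquad v_4=v(\cdot+(l+1)h),$$
and let $\cD_j$ be the corresponding translates of $\cD$. Take $\zeta$ equal to $1$ on $B_R$ and supported in $B_{2R}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/R$. We differentiate
$$J_l(t)=\int\zeta^2\,\Phi(v_1,v_2,v_3,v_4)\,dx$$
using \eqref{eqv} for each $v_j$. The potential contributes $O(\eps R^N)$ by \eqref{Phi}. For the Laplacian, one integration by parts and \eqref{Phi} give
$$\Big|\int\zeta^2D_j\Phi[a\Delta v_j]\Big|\le C\int\Big(\zeta|\nabla\zeta|\,\cD_j^{1/2}+\zeta^2\sum_{i=1}^4\cD_i^{1/2}\cD_j^{1/2}\Big)\le C\Big(R^{N-2}+\int_{B_{4R}}\cD\Big).$$
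The rotation term is given by \eqref{rot}, and its part containing $W$ is bounded by \eqref{W2}. Therefore
$$J_l'=\int\zeta^2\big(P(v_1)-P(v_2)\big)\big(P(v_4)-P(v_3)\big)+O\Big(R^{N-2}+\eps R^N+\int_{B_{4R}}\cD\Big).$$

\noindent\emph{- Step 3: summation.} The sum over $l$ of $P(v_4)-P(v_3)$ telescopes to $P(v_1)-P(v_2)$. We sum, integrate in time and use $|J_l|\le CR^N$, to obtain
$$\int_0^\tau\!\!\int_{B_R}\big(P(v(x+\xi,t))-P(v(x,t))\big)^2\le CR\Big(R^N+\tau R^{N-2}+\eps\tau R^N+\int_0^\tau\!\!\int_{B_{4R}}\cD\Big).$$
It remains to average over $\xi\in B_{2R}$ and to divide by $\tau R^N$.
\end{proof}

\subsection{Proof of Proposition \ref{transfer}}

We take $x=0$ and $t=0$. We may assume $E=E(R,\tau)\le1$, since $\cM\le H^q$. Then
$$\frac1R=\frac R\tau\cdot\frac\tau{R^2}\le E^2,\qquad\eps R=\eps\tau\cdot\frac R\tau\le E^2 ,$$
and in particular $R\ge1$. By Lemma \ref{variance} and Lemma \ref{energy}\,(i) on $B_{4R}$, there is $t_*\in[0,\tau]$ such that
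$$\fint_{B_R}\fint_{B_R}\big(P(v(x,t_*))-P(v(y,t_*))\big)^2dx\,dy\le CE .$$
Let $\nu=2q+m+2$. For $|z|,|z'|\le H$,
$$|P(z)-P(z')|\ge c\big||z|^\nu-|z'|^\nu\big|\ge c\big||z|^q-|z'|^q\big|^{\nu/q}.$$
With $\sigma=q/(2\nu)$, H\"older's inequality gives $|\cM(B',t_*)-\cM(B'',t_*)|\le C_\Lambda E^\sigma$. Finally, we apply Lemma \ref{energy}\,(i) to $B'$ on $[0,t_*]$ and to $B''$ on $[t_*,\tau]$. Each application costs at most $C_\Lambda E^{1/2}$.\qed

\subsection{An almost linear local bound}

The usual subcritical theory bounds $|v|$ by a large power of a local $L^q$ norm. The rotation improves this power to $1+\gamma$, for any $\gamma>0$.

\begin{lemma}\label{local}
For each $\gamma>0$ there is $C_\gamma$ such that every rescaled solution with $r^2|V|\le1$ on $Q_r$ satisfies
$$r^{2/m}|v(0,0)|\le C_\gamma\big(1+r^{2/m}A(r)\big)^{1+\gamma}.$$
\end{lemma}

\begin{proof}
The quantity $\mathsf a(r)=r^{2/m}A(r)$ is scale invariant, and the assumption on $V$ is inherited by smaller cylinders.

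\medskip
\noindent\emph{- Step 1: if $\mathsf a(r)\le F$, then $r^{2/m}|v(0,0)|\le C(F)$.} We use a doubling argument as in \cite{PQS07}. Let $r=1$. By Lemma \ref{energy}\,(ii), $\int_{B_{1/2}}|v(t)|^q\le C(F)$ for $-\frac14\le t\le0$. Let $d(x,t)=\min(\frac12-|x|,\frac12-\sqrt{-t})$, and let $(x_1,t_1)$ maximize $d^{2/m}|v|$ on $\overline{Q_{1/2}}$. We may assume that the maximum is positive. Put $\lambda=|v(x_1,t_1)|^{-m/2}$ and $d_1=d(x_1,t_1)$. It suffices to bound $d_1/\lambda$.

Suppose $d_1\ge2\lambda$. Then $|v|\le(2/\lambda)^{2/m}$ on $(x_1,t_1)+Q_\lambda$. After rescaling by $\lambda$, both $v$ and $v_t-a\Delta v$ are bounded by a constant on a unit cylinder. The interior gradient estimate for $\partial_t-a\Delta$ then gives $|v(\cdot,t_1)|\ge\frac12\lambda^{-2/m}$ on $B(x_1,c\lambda)$. Hence $\lambda^{N-2q/m}\le C(F)$. Since $2q>Nm$, this bounds $\lambda$ from below.

\medskip
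\noindent\emph{- Step 2: there is $C_5$ such that, for each $\theta\in(0,\frac18]$ and some $F_\theta\ge1$,}
\begin{equation}\label{step}
\mathsf a(r)\ge F_\theta\quad\Longrightarrow\quad A(\theta r)\le C_5A(r).
\end{equation}
Rescale so that $A(r)=1$, and let $R=r/8$. Then $R\ge F_\theta^{m/2}/8$ is large. By Lemma \ref{energy}\,(ii), and Lemma \ref{variance} with $\tau=R^2$ and $\eps=r^{-2}$,
$$\fint_{-R^2}^0\fint_{B_R}\fint_{B_R}\big(P(v(x,t))-P(v(y,t))\big)^2\le\frac CR .$$
For each $\mu>0$ there is $C_\mu$ such that, for all $z,z'\in\C$,
$$|z|^q\le|z'|^q+1+C_\mu\big(P(z)-P(z')\big)^2+\mu|z|^{q(1+\frac2N)}.$$
Indeed, the last term suffices when $|z|$ is large. When $|z|$ is bounded and $|z|^q>|z'|^q+1$, the difference $P(z)-P(z')$ is bounded from below.

We take $z=v(x,t)$ and $z'=v(y,t)$, and we average over $(x,t)\in Q_{\theta r}$ and $y\in B_R$. Using Lemma \ref{energy}\,(ii) again, we get
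$$A(\theta r)^q\le C+C\theta^{-N-2}\big(C_\mu R^{-1}+\mu\big),$$
with $C$ independent of $\theta$. We choose $\mu$ small and then $F_\theta$ large, so that the last term is at most $1$.

\medskip
\noindent\emph{- Step 3: iteration.} Let $r=1$ and $\varsigma=\frac2{m(1+\gamma)}<\frac2m$. Fix $\theta\le\frac18$ so small that $C_5\theta^{2/m}\le\theta^\varsigma$. By \eqref{step}, $\mathsf a(\theta^{j+1})\le\theta^\varsigma\mathsf a(\theta^j)$ as long as $\mathsf a(\theta^j)\ge F_\theta$. There is thus a first index $j\ge0$ with $\mathsf a(\theta^j)<F_\theta$. If $j\ge1$, then $1\le\mathsf a(\theta^{j-1})\le\theta^{(j-1)\varsigma}\mathsf a(1)$. In all cases,
$$\theta^{-2j/m}\le C_\gamma(1+\mathsf a(1))^{1+\gamma}.$$
Step 1 on $Q_{\theta^j}$ gives $|v(0,0)|\le C(F_\theta)\theta^{-2j/m}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{point}}

We take $x=0$ and $t=-\tau$. We first fix a large number $r$, and then $\kappa\le r^{-1/2}$ small in terms of $r$. The assumption $E(R,\tau)\le\kappa$ implies
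$$R\ge\kappa^{-2},\qquad\tau\ge\kappa^{-3},\qquad\eps\le\kappa^4 .$$
We may therefore assume $R\ge r$, $8r^2\le\tau$ and $4\eps r^2\le1$.

Let $R_j=2^{-j}R$, and define $J$ by $r\le R_J<2r$. For $0\le j<J$, put
$$\tau_j=\min\big(2^{-j/2}\tau/8,\ R_j^{3/2}\big).$$
Then
$$\sum_j\tau_j\le\frac\tau2,\qquad E(R_j,\tau_j)\le8\cdot2^{-j/2}\kappa+2R_j^{-1/2},\qquad\sum_jE(R_j,\tau_j)^\sigma\le Cr^{-\sigma/2}.$$
Let $t'\in[-R_J^2,0]$ and $t''=t'-\sum_j\tau_j$, so that $t''\ge-\tau$. Lemma \ref{energy}\,(i) gives $\cM(B_R,t'')\le C\kappa^{1/2}$. Starting at time $t''$, we apply Proposition \ref{transfer} successively with $B'=B_{R_j}$, $B''=B_{R_{j+1}}$ and duration $\tau_j$. We obtain $\cM(B_{R_J},t')\le Cr^{-\sigma/2}$. Since $t'$ is arbitrary, $A(R_J)\le Cr^{-\sigma/(2q)}$.

We now use Lemma \ref{local} on $Q_{R_J}$ with $\gamma=m\sigma/(8q)$:
$$|v(0,0)|\le C\big(r^{-2/m}+r^{2\gamma/m}A(R_J)^{1+\gamma}\big)\le C\big(r^{-2/m}+r^{-\sigma/(4q)}\big).$$
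The constant does not depend on $r$, so the right-hand side is at most $\frac12$ for $r$ large.\qed

\section{Spectral gap estimate for the linearized semigroup}\label{S6}

We prove Proposition \ref{gap}. The point is that all constants are at most exponential in $\delta$.

\begin{lemma}\label{deriv}
Let $\delta\ge1$. For $s\ge1$ and $0\le j\le4$,
$$\|\nabla^j\cS(s)\varrho\|_{L^\infty}\le e^{C\delta}e^{(1-j/2)s}\|\varrho\|_{L^1}.$$
\end{lemma}

\begin{proof}
Let $\tau=e^{-s}$, $t=1-\tau$ and $x=\sqrt\tau\,y$. In the variables $(x,t)$, the function $f=\cS(s)\varrho$ solves $f_t=a\Delta f+(1+i\delta)\Re f/\tau$ with $f(0)=\varrho$. Let $F_1$ and $F_2$ be the Fourier transforms of $\Re f$ and $\Im f$, multiplied by $e^{|\xi|^2t}$. For fixed $\xi\neq0$ and $k=|\xi|$,
$$F_1'=\beta k^2F_2+\frac{F_1}\tau,\qquad F_2'=-\beta k^2F_1+\frac{\delta F_1}\tau .$$
The weight $\theta=k^2\tau/(k^2\tau+\delta)\le1$ decreases with $t$. So $\mathcal E=|F_1|^2+\theta|F_2|^2$ satisfies
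$$\mathcal E'\le\frac2\tau|F_1|^2+\frac{2(1+\beta)k^2\delta}{k^2\tau+\delta}\Re(\bar F_1F_2)\le\Big(\frac2\tau+(1+|\beta|)k\sqrt{\frac\delta\tau}\Big)\mathcal E ,$$
where we used $2|F_1||F_2|\le\theta^{-1/2}\mathcal E$. Since $\int_0^1\tau^{-1/2}dt=2$, we get
$$|F_1|\le C\tau^{-1}e^{(1+|\beta|)k\sqrt\delta}\|\varrho\|_{L^1}.$$
Integrating the equation for $F_2$ gives the same bound for $|F_2|$, with an extra factor $C(k^2+\delta)$.

For $s\ge1$ we have $t\ge\frac12$. Hence $|\hat f(\xi,t)|\le e^{C\delta}\tau^{-1}e^{-|\xi|^2/4}\|\varrho\|_{L^1}$. We conclude by Fourier inversion and $\nabla_y=\sqrt\tau\,\nabla_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
On $\mathcal P$, the operator $\cL$ has norm at most $C\delta$, and its spectrum is $\{1,\frac12,0,-\frac12,-1\}$. By Cramer's rule, its resolvent is bounded by $C\delta^{\dim\mathcal P}$ on the circles of radius $\frac1{10}$ around these points. Let $\pi_+$ be the spectral projection onto $\mathcal P_+$, and let $\pi_-=\mathrm{Id}-\pi_+$. Cauchy's formula gives
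\begin{equation}\label{fin}
\|e^{-s\cL}\pi_+\|\le e^{C\delta}e^{s/10},\qquad\|e^{s\cL}\pi_-\|\le e^{C\delta}e^{-2s/5}\qquad(s\ge0).
\end{equation}

For $s\ge1$, let $\Theta(s)\in\mathcal P$ be the Taylor polynomial of degree $2$ of $\cS(s)\varrho$ at $y=0$. Then $\Theta'=\cL\Theta+\mathsf r$, where $\mathsf r(s)$ is the Taylor polynomial of degree $2$ of $a\Delta(\cS(s)\varrho-\Theta(s))$. It involves only derivatives of order $3$ and $4$. By Lemma \ref{deriv},
$$|\Theta(1)|\le e^{C\delta}\|\varrho\|,\qquad|\mathsf r(s)|\le e^{C\delta}e^{-s/2}\|\varrho\|,\qquad|(\cS(s)\varrho-\Theta(s))(y)|\le e^{C\delta}e^{-s/2}|y|^3\|\varrho\| .$$
We define
$$\Pi\varrho=e^{-\cL}\pi_+\Theta(1)+\int_1^\infty e^{-s'\cL}\pi_+\mathsf r(s')\,ds'.$$
The first estimate of the proposition follows from \eqref{fin}. For $s\ge1$,
$$\Theta(s)-e^{s\cL}\Pi\varrho=e^{(s-1)\cL}\pi_-\Theta(1)+\int_1^se^{(s-s')\cL}\pi_-\mathsf r(s')\,ds'-\int_s^\infty e^{-(s'-s)\cL}\pi_+\mathsf r(s')\,ds'.$$
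By \eqref{fin}, the norm of this polynomial is at most $e^{C\delta}e^{-2s/5}\|\varrho\|$. This proves the second estimate for $s\ge1$. For $s\le1$, it follows from $|e^{s\cL}\Pi\varrho|\le e^{C\delta}\|\varrho\|$ and from $\|\cS(s)\varrho\|_{L^\infty}\le e^{C\delta}\|\varrho\|_{L^\infty}$, which is a consequence of Duhamel's formula and Gronwall's lemma.
\end{proof}

\begin{thebibliography}{CKSTT04}

\bibitem[AK02]{AK02} I. S. Aranson and L. Kramer, The world of the complex Ginzburg--Landau equation, \emph{Rev. Mod. Phys.} 74 (2002), 99--143.

\bibitem[BKZ16]{BKZ16} B. Bilgen, V. Kalantarov and S. Zelik, Preventing blow up by convective terms in dissipative PDEs, \emph{J. Math. Fluid Mech.} 18 (2016); arXiv:1509.03845.

\bibitem[BK94]{BK94} J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations, \emph{Nonlinearity} 7 (1994), 539--575.

\bibitem[CDW13]{CDW13} T. Cazenave, F. Dickstein and F. B. Weissler, Finite-time blowup for a complex Ginzburg--Landau equation, \emph{SIAM J. Math. Anal.} 45 (2013); arXiv:1206.4158.

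\bibitem[CHNW24]{CHNW24} J. Chen, T. Y. Hou, V. T. Nguyen and Y. Wang, On the stability of blowup solutions to the complex Ginzburg--Landau equation in $\R^d$, arXiv:2407.15812.

\bibitem[CKSTT04]{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.

\bibitem[D\v S26]{DS26} J. Dahne and V. \v Sver\'ak, Non-uniqueness for the complex Ginzburg--Landau equation, arXiv:2609.08985.

\bibitem[DGL94]{DGL94} C. R. Doering, J. D. Gibbon and C. D. Levermore, Weak and strong solutions of the complex Ginzburg--Landau equation, \emph{Physica D} 71 (1994), 285--318.

\bibitem[DNZ23]{DNZ23} G. K. Duong, N. Nouaili and H. Zaag, Construction of blowup solutions for the complex Ginzburg--Landau equation with critical parameters, \emph{Mem. Amer. Math. Soc.} 285 (2023); arXiv:1912.05922.

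\bibitem[DNZ24]{DNZ24} G. K. Duong, N. Nouaili and H. Zaag, Flat blow-up solutions for the complex Ginzburg Landau equation, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2308.02297.

\bibitem[GK87]{GK87} Y. Giga and R. V. Kohn, Characterizing blowup using similarity variables, \emph{Indiana Univ. Math. J.} 36 (1987), 1--40.

\bibitem[GMS04]{GMS04} Y. Giga, S. Matsui and S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, \emph{Indiana Univ. Math. J.} 53 (2004), 483--514.

\bibitem[HS72]{HS72} L. M. Hocking and K. Stewartson, On the nonlinear response of a marginally unstable plane parallel flow to a two-dimensional disturbance, \emph{Proc. Roy. Soc. London Ser. A} 326 (1972), 289--313.

\bibitem[IXZ21]{IXZ21} G. Iyer, X. Xu and A. Zlato\v s, Convection-induced singularity suppression in the Keller--Segel and other non-linear PDEs, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1908.01941.

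\bibitem[KKS94a]{KKS94a} E. Kaplan, E. Kuznetsov and V. Steinberg, Phase gradient mechanism of self-focusing and collapse in non-linear dispersive travelling waves, \emph{Europhys. Lett.} 28 (1994), 237.

\bibitem[KKS94b]{KKS94b} E. Kaplan, E. Kuznetsov and V. Steinberg, Burst and collapse in traveling-wave convection of a binary fluid, \emph{Phys. Rev. E} 50 (1994), 3712.

\bibitem[KX16]{KX16} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem[KTZ18]{KTZ18} A. Kostianko, E. Titi and S. Zelik, Large dispersion, averaging and attractors: three 1D paradigms, \emph{Nonlinearity} 31 (2018); arXiv:1601.00317.

\bibitem[MZ08]{MZ08} N. Masmoudi and H. Zaag, Blow-up profile for the complex Ginzburg--Landau equation, \emph{J. Funct. Anal.} 255 (2008), 1613--1666.

\bibitem[MZ97]{MZ97} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} 86 (1997), 143--195.

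\bibitem[NZ18]{NZ18} N. Nouaili and H. Zaag, Construction of a blow-up solution for the complex Ginzburg--Landau equation in a critical case, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 995--1058.

\bibitem[P\v S01]{PS01} P. Plech\'a\v c and V. \v Sver\'ak, On self-similar singular solutions of the complex Ginzburg--Landau equation, \emph{Comm. Pure Appl. Math.} 54 (2001), 1215--1242.

\bibitem[PQS07]{PQS07} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

\bibitem[PSKK98]{PSKK98} S. Popp, O. Stiller, E. Kuznetsov and L. Kramer, The cubic complex Ginzburg--Landau equation for a backward bifurcation, \emph{Physica D} 114 (1998), 81--107.

\bibitem[Qu03]{Qu03} P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, \emph{Houston J. Math.} 29 (2003), 757--799.

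\bibitem[QS19]{QS19} P. Quittner and P. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem[SS71]{SS71} K. Stewartson and J. T. Stuart, A non-linear instability theory for a wave system in plane Poiseuille flow, \emph{J. Fluid Mech.} 48 (1971), 529--545.

\bibitem[Vi09]{Vi09} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009).

\bibitem[Za98]{Za98} H. Zaag, Blow-up results for vector-valued nonlinear heat equations with no gradient structure, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 581--622.

\end{thebibliography}

\end{document}
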